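\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\ent}{h}
\newcommand{\hsex}{\ent_{\mathrm{sex}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Lang}{\mathcal L}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}
\title{On images of sofic systems in compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a topologically transitive sofic system, and let $Y$ be any compact metric dynamical system whose symbolic extension entropy is less than the entropy of $X$. We show that $Y$ is an image of $X$ if and only if it is an image of the product of $X$ with a full shift, whose alphabet may be any compact metric space. For finitely presented $Y$, of any dimension, we obtain a necessary and sufficient condition that is decidable. This extends Krieger's theorem from sofic images to all expansive images. Symbolic extension entropy cannot be replaced by topological entropy, without expansiveness there is no Borel criterion, and the problem becomes undecidable if $X$ is allowed to be a finitely presented system of dimension one.
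\end{abstract}
\maketitle

\section{Introduction}
Let $C$ be a compact metric space. We write $S$ for the shift on $C^{\Z}$,
$$
(Sx)_i=x_{i+1},\qquad x\in C^{\Z},\ i\in\Z .
$$
If $C$ is finite, the closed invariant subsets of $C^{\Z}$ are the subshifts. Those that are defined by finitely many forbidden words are of finite type (see \cite{LM}). By a \emph{system} we mean a compact metric space $Y$ with a homeomorphism $T$. A homomorphism of systems is a continuous equivariant map, and $Y$ is an \emph{image} of $X$ if some homomorphism maps $X$ onto $Y$. Among the images of subshifts of finite type, the subshifts are the sofic systems, and the expansive systems are Fried's finitely presented systems \cite{F}. The latter include hyperbolic toral automorphisms and Axiom A basic sets. For non-expansive images see \cite[Section 7]{BB} and \cite{KS}.

The subject of this paper is the question which systems of smaller entropy are images of a given transitive sofic system $X$. A necessary condition is the periodic point condition: if $S^n$ has a fixed point in $X$, then $T^n$ has one in $Y$. Boyle \cite{B} proved it sufficient when $Y$ is a mixing subshift of finite type. For sofic $Y$, sufficient conditions are due to Boyle, Thomsen \cite{T} and Nielsen \cite{N}. Krieger \cite{Kr2} gave decidable necessary and sufficient conditions for the existence of a homomorphism between transitive sofic systems, and for the existence of a surjective homomorphism between mixing sofic systems with $\ent(X)>\ent(Y)$. Salo and T\"orm\"a \cite{ST} later showed that one can decide if a homomorphism of sofic systems has a right inverse. In all of these results the target is a subshift. We remove this restriction.

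The symbolic extension entropy $\hsex(Y)$ is the infimum of the entropies of the subshifts that have $Y$ as an image \cite{BFF, BD}. Every image $Y$ of $X$ satisfies $\hsex(Y)\le \ent(X)$. In Section 5 we prove for a transitive sofic system $X$ and an \emph{arbitrary} system $Y$ with $\hsex(Y)<\ent(X)$ that
\begin{equation}\label{cancel}
Y \text{ is an image of } X \iff Y \text{ is an image of } X\times C^{\Z}\text{ for some } C
\end{equation}
(Theorem \ref{main}). In particular an image of any full shift is an image of the full $k$-shift as soon as $\log k>\hsex(Y)$. It also follows that Boyle's theorem holds for mixing Smale spaces $Y$.

For expansive $Y$ the hypothesis is Krieger's, $\ent(Y)<\ent(X)$. In Section 6 we extend both of his decidability results to all finitely presented targets, with no mixing assumption (Theorem \ref{fp}). We do this by a reduction to the theorem of Salo and T\"orm\"a, and we claim no novelty for symbolic targets.

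In Section 7 we show that three natural strengthenings are false. The equivalence \eqref{cancel} fails under the weaker hypothesis $\ent(Y)<\ent(X)$. For non-expansive targets the property of being an image of $X$ is not Borel, so a finite criterion like Krieger's is not available. Finally, the problem is undecidable if $X$, too, is allowed to be finitely presented. We do not treat the case $\hsex(Y)=\ent(X)$, and we leave open the decidability for the non-expansive sofically presented targets of \cite{KS}.

As in \cite{B} and \cite{Kr2}, we first map a subsystem of $X$ onto $Y$ and then extend the map. For a general target no single block code can do this. We construct in Section 3 a sequence of block codes in which consecutive terms agree on long windows that recur with bounded gaps. In Section 4 we use these windows to pass from each code to the next. The storage of data at sparse positions along an odometer, which we use in Section 3, is a device from the theory of symbolic extensions \cite{BFF, BD}.

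\section{Preliminaries}
A system is transitive if for all nonempty open sets $U,U'$ there are arbitrarily large $n$ with $U\cap T^{-n}U'\ne\emptyset$. We write $\Lang(X)$ for the language of a subshift $X$, and $\ell(u)$ for the length of a word $u$.

A \emph{block code} is a homomorphism $\varphi$ from a subshift into some $C^{\Z}$ that uses only finitely many symbols of $C$. It has a radius $L$, such that $x_{[i-L,i+L]}$ determines $\varphi(x)_i$. By completing its local rule arbitrarily one extends it to a block code from any larger subshift into $C^{\Z}$.

A word $u\in\Lang(X)$ is synchronizing if $au,ub\in\Lang(X)$ implies $aub\in\Lang(X)$. An admissible word that contains a synchronizing word is synchronizing, and in a subshift of finite type all sufficiently long admissible words are synchronizing. A transitive sofic system $Z$ has synchronizing words. It is presented by its Fischer cover, an irreducible right-resolving labeled graph in which all paths that are labeled by a given synchronizing word end at the same vertex \cite[Section 3.3]{LM}. We call a homomorphism $\theta:X\to Z$ \emph{synchronizing} if $\Lang(\theta(X))$ contains a synchronizing word of $Z$.

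We use the following results.

\begin{theorem}[Krieger \cite{Kr1}]\label{embedding}
A subshift without periodic points embeds into every mixing subshift of finite type of larger entropy.
\end{theorem}

\begin{lemma}[Boyle's Extension Lemma \cite{B}]\label{boyle}
Let $X$ be a subshift and $Y$ a mixing subshift of finite type that satisfy the periodic point condition. Then every homomorphism from a (possibly empty) subshift of $X$ into $Y$ extends to $X$.
\end{lemma}

\begin{theorem}[Salo and T\"orm\"a {\cite[Theorem 1]{ST}}]\label{split}
Given sofic systems $R$ and $X$, not necessarily transitive, and a homomorphism $f:R\to X$, it is decidable whether there is a homomorphism $g:X\to R$ with $fg=\mathrm{id}$.
\end{theorem}

If $P$ is a subshift of finite type and $K\subset P\times P$ is a closed invariant equivalence relation, then $P/K$ is expansive if and only if $K$ is of finite type \cite{F}, \cite{KS}. In decision problems a finitely presented system is given by such a pair $(P,K)$, and a sofic system by a labeled graph. By \cite{BFF} one has $\hsex(Y)=\ent(Y)$ for asymptotically $h$-expansive systems, in particular for expansive systems and for $C^\infty$ diffeomorphisms.

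\section{Auxiliary maps}
In this section and the next we fix a transitive sofic system $Z\subset\Sigma^{\Z}$, a system $Y$ with metric $d$, and a surjective homomorphism
$$
\pi:Z\times C^{\Z}\to Y,\qquad C=\{0,1\}^{\N}.
$$
Let $\mathcal E$ be the edge set of the Fischer cover of $Z$, taken disjoint from $\Sigma$, and let $\Gamma\subset\mathcal E^{\Z}$ be its edge shift. We set
$$
\Omega=\Gamma\times C^{\Z}\subset(\mathcal E\times C)^{\Z}.
$$
We denote by $\Omega^+\subset((\mathcal E\cup\Sigma)\times C)^{\Z}$ the set of sequences that arise from a point of $\Omega$ when the edges at an arbitrary set of coordinates are replaced by their labels. This set is compact and invariant. Replacing the remaining edges by their labels and applying $\pi$ gives a homomorphism
$$
\rho:\Omega^+\to Y,\qquad \rho(\Omega)=Y.
$$
From the definition one has the following property.

\smallskip
\noindent
(R) \emph{Let a point of $\Omega^+$ carry edges on each of a family of disjoint finite intervals. Replace the path on each interval by a path of the same length with the same end vertices, and change the $C$-coordinates arbitrarily. Then the result is in $\Omega^+$.}
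\smallskip

Two symbols of $(\mathcal E\cup\Sigma)\times C$ are said to \emph{$r$-agree} if their first components are equal and their second components have the same first $r$ digits. The \emph{record} $[\omega]_{i,r}$ of a sequence $\omega$ of such symbols is the block $\omega_{[i-r,i+r]}$, taken up to $r$-agreement. For each $r$ there are finitely many possible records.

\begin{lemma}\label{aux}
Let $h>\hsex(Y)$. There exist a subshift $W$ without periodic points with $\ent(W)<h$, a surjective homomorphism $\psi:W\to Y$, and for $n\ge1$ positive integers $r_n,N_n$ and block codes $\lambda_n:W\to\Omega$, such that the following hold.

\smallskip
\noindent
{\rm(A)} If $\omega,\omega'\in\Omega^+$ and $[\omega]_{0,r_n}=[\omega']_{0,r_n}$, then $d(\rho\omega,\rho\omega')\le2^{-n}$.

\noindent
{\rm(B)} $d(\rho\lambda_nw,\psi w)\le 2^{1-n}$ for all $w\in W$.

\noindent
{\rm(C)} For $w\in W$, every interval of length $N_{n+1}$ contains an $i$ with
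$$[\lambda_nw]_{i,r_n}=[\lambda_{n+1}w]_{i,r_n}.$$
\end{lemma}

\begin{proof}
Choose a subshift $V$ with a surjective homomorphism $\psi_0:V\to Y$, and $j\in\N$, such that $\ent(V)+2^{-j}\log2<h$. By uniform continuity there are $r_1<r_2<\cdots$ such that (A) holds and
\begin{equation}\label{modulus}
v_{[-r_n,r_n]}=v'_{[-r_n,r_n]}\ \Longrightarrow\ d(\psi_0v,\psi_0v')\le2^{-n},\qquad v,v'\in V.
\end{equation}
Name the possible records of radius $r_n$ by distinct binary words of a common length $m_n$.

Let $O$ be a subshift of entropy zero with a homomorphism $f$ onto the dyadic odometer $(\Z_2,+1)$, for instance the period doubling subshift. For $o\in O$ set
$$
J_k(o)=\{i\in\Z: f(S^io)\in2^k\Z_2\},\qquad I_n(o)=J_{j+n}(o)\setminus J_{j+n+1}(o).
$$
These sets are residue classes modulo $2^k$ and $2^{j+n+1}$, and they are locally constant in $o$. The sets $I_n(o)$ are disjoint subsets of $J_j(o)$. Choose $k_1<k_2<\cdots$ such that $N_n=2^{k_n}$ exceeds $r_n$ and $m_n2^{j+n+1}$. We call the elements of $J_{k_n}(o)$ the $n$-cuts. Every $(n+1)$-cut is an $n$-cut.

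Let $W$ be the set of $w=(v,o,b)\in V\times O\times\{0,1\}^{\Z}$ such that $b$ vanishes outside $J_j(o)$, and such that there is an $\omega\in\Omega$, called a witness for $w$, with these two properties:
\begin{itemize}
\item $\rho\omega=\psi_0v$;
\item for every $n$ and every $n$-cut $i$, the symbols of $b$ at the first $m_n$ elements of $I_n(o)\cap[i,i+N_n)$ spell the name of $[\omega]_{i,r_n}$.
\end{itemize}
The set $W$ is the projection of a compact invariant set, so it is a subshift. It has no periodic points because it maps to the odometer, and $\ent(W)\le\ent(V)+2^{-j}\log2<h$. The positions that are used for different pairs $(n,i)$ are disjoint, and $\rho(\Omega)=Y$. Therefore every $v\in V$ occurs in a point of $W$, and $\psi(v,o,b)=\psi_0v$ is surjective.

For $w\in W$ with witness $\omega$ and for an $n$-cut $i$ consider the triple
$$
D_n(v,\omega,i)=\big(v_{[i-r_n,\,i+N_n+r_n]},\ [\omega]_{i,r_n},\ [\omega]_{i+N_n,r_n}\big).
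$$
It can be read from $w$ in a bounded window around $i$, and so it does not depend on the witness. For each of the finitely many triples $D$ that occur, fix a pair $(v^D,\omega^D)\in V\times\Omega$ with
$$
\psi_0v^D=\rho\omega^D,\qquad D_n(v^D,\omega^D,0)=D.
$$
A shift of a pair $(v,\omega)$ in which $D$ occurs will do. For every $n$-cut $i$ we set
$$
(\lambda_nw)_{[i,i+N_n)}=\omega^D_{[0,N_n)},\qquad D=D_n(v,\omega,i).
$$
This defines a block code. If $D$ and $D'$ belong to consecutive $n$-cuts, then $[\omega^D]_{N_n,r_n}=[\omega^{D'}]_{0,r_n}$. Hence the paths fit together, and $\lambda_nw\in\Omega$. Since $r_n<N_n$, it also follows that
\begin{equation}\label{margin}
(\lambda_nw)_{i+t}\ \text{ and }\ \omega^D_t\quad r_n\text{-agree},\qquad -r_n\le t\le N_n+r_n .
\end{equation}

Let $i$ be the $n$-cut with $i\le0<i+N_n$. By \eqref{margin} and (A), the point $\rho\lambda_nw$ is within $2^{-n}$ of $\rho S^{-i}\omega^D=\psi_0S^{-i}v^D$. By \eqref{modulus} that point is within $2^{-n}$ of $\psi_0v$. This proves (B). By \eqref{margin} we also have $[\lambda_nw]_{i,r_n}=[\omega]_{i,r_n}$ at every $n$-cut $i$. Therefore the equality in (C) holds at every $(n+1)$-cut.
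\end{proof}

Properties (B) and (C) are preserved when $\psi$ and all $\lambda_n$ are composed with a homomorphism from another subshift onto $W$.

\section{Homomorphisms}
We first show that, in order to extend $\psi$, it is enough to extend $\lambda_1$.

\begin{lemma}\label{extend}
Let $W\subset X$ be subshifts, and let a homomorphism $\psi:W\to Y$ and block codes $\lambda_n:W\to\Omega$ be given, together with $r_n,N_n$, such that {\rm(A), (B), (C)} hold. If $\lambda_1$ extends to a block code $\varphi_1:X\to\Omega^+$, then $\psi$ extends to a homomorphism $X\to Y$.
\end{lemma}

\begin{proof}
We construct inductively block codes $\varphi_n:X\to\Omega^+$ that extend $\lambda_n$ and satisfy
\begin{equation}\label{cauchy}
d(\rho\varphi_{n+1}x,\rho\varphi_nx)\le5\cdot2^{-n},\qquad x\in X.
\end{equation}
The maps $\rho\varphi_n$ then converge uniformly to a homomorphism, which extends $\psi$ by (B).

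Let $\varphi_n$ be given, and write $r=r_n$. Extend $\lambda_{n+1}$ to a block code $\mu:X\to(\mathcal E\times C)^{\Z}$, and let $L$ be a radius for both $\varphi_n$ and $\mu$. For $x\in X$ call $i$ a \emph{switch} if $[\varphi_nx]_{i,r}=[\mu x]_{i,r}$. Call an interval $[i,i')$ \emph{good} if $i<i'$ are consecutive switches, $i'-i\le N_{n+1}$, and
\begin{equation}\label{good}
x_{[i-r-L,\,i'+r+L]}=w_{[i-r-L,\,i'+r+L]}\quad\text{for some } w\in W.
\end{equation}
The good intervals are disjoint. Let $\varphi_{n+1}x$ be equal to $\mu x$ on the good intervals and to $\varphi_nx$ elsewhere. This is a block code. For $x\in W$ the good intervals cover $\Z$ by (C), so $\varphi_{n+1}$ extends $\lambda_{n+1}$.

If $[i,i')$ is good, then $\varphi_nx$ and $\mu x$ coincide on $[i-r,i'+r]$ with $\lambda_nw$ and $\lambda_{n+1}w$ respectively. So both carry paths there, and these paths have the same edge at $i$ and the same edge at $i'$. By (R) we have $\varphi_{n+1}x\in\Omega^+$.

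It remains to prove \eqref{cauchy}. Suppose that $|t|\le r$ and that $(\varphi_nx)_t$ and $(\mu x)_t$ do not $r$-agree. Then there is no switch within distance $r$ of $t$, and so none in the closed interval with end points $0$ and $t$. Hence $t$ lies in a good interval if and only if $0$ does. Consequently, if $0$ lies in no good interval, then $[\varphi_{n+1}x]_{0,r}=[\varphi_nx]_{0,r}$, and (A) gives \eqref{cauchy}. If $0$ lies in a good interval, then with $w$ as in \eqref{good},
$$
[\varphi_{n+1}x]_{0,r}=[\mu x]_{0,r}=[\lambda_{n+1}w]_{0,r},\qquad[\varphi_nx]_{0,r}=[\lambda_nw]_{0,r}.
$$
By (A) and (B) the distances of $\rho\varphi_{n+1}x$ and $\rho\varphi_nx$ from $\psi w$ are then at most $2\cdot 2^{-n}$ and $3\cdot2^{-n}$.
\end{proof}

The next lemma supplies $\varphi_1$.

\begin{lemma}\label{plant}
Let $X$ be a subshift, $X_0\subset X$ a transitive sofic system, and $\theta:X\to Z$ a homomorphism whose restriction to $X_0$ is synchronizing. Let $W$ be a subshift without periodic points with $\ent(W)<\ent(X_0)$, and let $\lambda:W\to\Omega$ be a block code. Then there exist a subshift $W'\subset X$ and a surjective homomorphism $\chi:W'\to W$ such that $\lambda\chi$ extends to a block code $\varphi:X\to\Omega^+$.
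\end{lemma}

\begin{proof}
Choose a synchronizing word $u$ of $X_0$ such that, whenever $u$ occurs in $x\in X$ on an interval, a synchronizing word of $Z$ occurs in $\theta(x)$ inside that interval. Every word of $X_0$ can be prolonged by boundedly many symbols to a word $uau\in\Lang(X_0)$. Hence for some $N$ there are more than $e^{N\ent(W)}$ words $ua$ of length $N$ with $uau\in\Lang(X_0)$. These words can be concatenated freely in $X_0$. So the points of $X_0$ in which every block of length $2N$ contains $u$ form a subshift of entropy greater than $\ent(W)$. It is of finite type, since $u$ is synchronizing.

Let $X^\circ$ be an irreducible component of maximal entropy of this subshift, and let $p$ be its period. By Theorem \ref{embedding} there is an embedding $\iota$ of $(W,S^p)$ into one of the $p$ cyclically moving pieces of $X^\circ$, equipped with $S^p$. These pieces are disjoint, and we set
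$$
W'=\bigcup_{0\le j<p}S^j\iota(W),\qquad\chi(S^j\iota w)=S^jw .
$$
Then $\chi$ is a homomorphism of the subshift $W'$ onto $W$.

By the choice of $u$ and the properties of the Fischer cover, the following holds for all large $L$. If $x\in X$ and $x_{[i-L,i+L]}\in\Lang(W')$, then all paths with label $\theta(x)$ have the same edge $e_i(x)$ at $i$, and this edge depends only on $x_{[i-L,i+L]}$.

Let $q$ be the period of the Fischer cover. Its vertices fall into classes, indexed by $\Z/q\Z$, such that every edge raises the index by one. For $x\in W'$ let $\kappa_i(x)$ be the edge of $\lambda\chi(x)$ at $i$. The index of the initial vertex of $e_i(x)$ minus that of the initial vertex of $\kappa_i(x)$ does not depend on $i$. It defines a continuous invariant function $t:W'\to\{0,\dots,q-1\}$. The map $x\mapsto S^{t(x)}\chi(x)$ is again a homomorphism, and it is onto $W$ because the sets $\chi(t^{-1}(j))$ are invariant. We replace $\chi$ by this map. Then $e_i(x)$ and $\kappa_i(x)$ start in the same class for all $x\in W'$ and all $i$.

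Take $L$ so large that it is also a radius for $\lambda\chi$. The symbol $(\lambda\chi x)_i$ and its edge $\kappa_i(x)$ are then defined whenever $x_{[i-L,i+L]}\in\Lang(W')$. Choose a positive multiple $k$ of $q$ such that any two vertices in the same class are joined by a path of length $k$, and fix one such path for each ordered pair. For $x\in X$ set
$$
B(x)=\{i\in\Z:x_{[i-L-k,\,i+L+k]}\in\Lang(W')\}.
$$
For each maximal interval $[a,b]$ of $B(x)$ with $b-a\ge2k$ we let $\varphi(x)$ carry
\begin{itemize}
\item on $[a,a+k)$ the fixed path from the initial vertex of $e_a(x)$ to that of $\kappa_{a+k}(x)$;
\item on $[a+k,b-k)$ the symbols $(\lambda\chi x)_i$;
\item on $[b-k,b)$ the fixed path from the initial vertex of $\kappa_{b-k}(x)$ to that of $e_b(x)$.
\end{itemize}
We allow $a=-\infty$ and $b=\infty$, in which case the corresponding connecting path is omitted. The connecting paths exist, because $x$ agrees with a point of $W'$ within distance $L+k$ of $a$, and likewise of $b$. At all other coordinates $\varphi(x)$ carries $\theta(x)_i$. The $C$-coordinates that have not been specified are given a fixed value.

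This defines a block code $\varphi$ that extends $\lambda\chi$. If we take a path with label $\theta(x)$ and make the above replacements on the intervals $[a,b)$, then we obtain a path again. Hence $\varphi(x)\in\Omega^+$.
\end{proof}

\section{Surjective homomorphisms}

\begin{lemma}\label{sufficient}
Let $Y$ be an image of $Z\times C^{\Z}$, where $Z$ is a transitive sofic system and $C$ is a compact metric space. Let $X$ be a subshift that contains a transitive sofic system $X_0$ with $\ent(X_0)>\hsex(Y)$. If there is a homomorphism $X\to Z$ whose restriction to $X_0$ is synchronizing, then $Y$ is an image of $X$.
\end{lemma}

\begin{proof}
Every nonempty compact metric space is a continuous image of the Cantor set, so we may take $C=\{0,1\}^{\N}$. Apply Lemma \ref{aux} with $h=\ent(X_0)$, and then Lemma \ref{plant} with $\lambda=\lambda_1$. By Lemma \ref{extend}, applied to $W'$ and the codes $\lambda_n\chi$, the surjective homomorphism $\psi\chi:W'\to Y$ extends to $X$.
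\end{proof}

\begin{theorem}\label{main}
Let $X$ be a transitive sofic system, and let $Y$ be any system with $\hsex(Y)<\ent(X)$. The following are equivalent.

\smallskip
\noindent
{\rm(a)} $Y$ is an image of $X$.

\noindent
{\rm(b)} $Y$ is an image of $X\times C^{\Z}$ for some compact metric space $C$.

\noindent
{\rm(c)} $Y$ is an image of a transitive sofic system $Z$, of any entropy, for which there is a synchronizing homomorphism $X\to Z$.
\end{theorem}

\begin{proof}
The identity of $X$ is synchronizing. So (a) implies (b) and (c), and each of (b) and (c) implies (a) by Lemma \ref{sufficient} with $X_0=X$.
\end{proof}

Transitivity is needed. If $X$ is the disjoint union of the full $3$-shift and a fixed point, and $Y$ consists of two copies of the full $2$-shift, then (b) holds and (a) fails.

\begin{corollary}
{\rm(1)} An image $Y$ of $C^{\Z}$ is an image of every transitive sofic system of entropy greater than $\hsex(Y)$.

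\noindent
{\rm(2)} If $Y$ is an image of a transitive sofic system, then $\hsex(Y)$ is the infimum of the entropies of the transitive subshifts of finite type that have $Y$ as an image.
\end{corollary}

\begin{proof}
In (1), condition (b) holds. In (2), $Y$ is an image of a transitive subshift of finite type $Z$. Let $Z$ have an orbit of length $p$. The towers of height $np$ over full shifts are transitive subshifts of finite type, and their entropies are dense in $[0,\infty)$. Each of them maps onto this orbit, and these homomorphisms are synchronizing because $Z$ is of finite type. So (c) holds.
\end{proof}

By a Smale space we mean an expansive system with the shadowing property.

\begin{corollary}
Let $X$ be a transitive sofic system and $Y$ a mixing Smale space with $\ent(Y)<\ent(X)$. Then $Y$ is an image of $X$ if and only if the periodic point condition holds.
\end{corollary}

\begin{proof}
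Necessity is clear. For sufficiency we use Bowen's pseudo-orbit cover \cite{Bo}. Choose $c>0$ such that orbits that stay within $c$ of each other coincide. Choose $\delta\le c/2$ such that $\delta$-pseudo-orbits are $c/2$-shadowed, and $\gamma\le\delta/2$ such that $d(y,y')\le\gamma$ implies $d(Ty,Ty')\le\delta/2$. For a finite $\gamma$-dense set $F\subset Y$ let $Z_F\subset F^{\Z}$ be the subshift of finite type that consists of the $\delta$-pseudo-orbits. It contains every sequence in $F$ that stays within $\gamma$ of an orbit. Hence $Z_F$ is mixing, and shadowing defines a homomorphism of $Z_F$ onto $Y$.

There is an $n_0$ such that $Z_F$ has points of every period $n\ge n_0$. Add to $F$ the finitely many periodic points of $Y$ of period less than $n_0$. Then $X$ and $Z_F$ satisfy the periodic point condition, and Lemma \ref{boyle} gives a homomorphism $X\to Z_F$. So (c) holds.
\end{proof}

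\section{Decidability}
An expansive image of a sofic system is finitely presented. We therefore consider a finitely presented system $Y=P/K$, with quotient map $\pi$. We construct one sofic system $\widehat Y$ that can serve as $Z$ in condition (c) for all $X$. It is a subshift of itineraries. Such subshifts are a classical tool for expansive systems (see \cite{KS} and the references there). For our purpose the cover has to be open.

Let $\mathcal A$ be the set of symbols that occur in $P$. For $a\in\mathcal A$ set $R_a=\pi(\{z\in P:z_0=a\})$, and write $a\sim b$ if $R_a\cap R_b\ne\emptyset$, that is, if the symbol $(a,b)$ occurs in $K$. Write $a\approx b$ if $a\sim a'\sim b'\sim b$ for some $a',b'$. We may assume that
\begin{equation}\label{fine}
z_i\approx z_i'\ \text{ for all } i\ \Longrightarrow\ (z,z')\in K,\qquad z,z'\in P.
\end{equation}
Indeed, in the presentation by centered blocks of length $2n+1$ the diameters of the sets $R_a$ tend to zero with growing $n$. By expansiveness \eqref{fine} holds for large $n$. It is an inclusion of subshifts of finite type, so such an $n$ can be found effectively.

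Let $\mathcal D$ be the family of nonempty sets $D\subset\mathcal A$ such that $a\sim b$ for all $a,b\in D$. We set
$$
U_D=Y\setminus\bigcup_{a\notin D}R_a,\qquad R_D=\bigcup_{a\in D}R_a,\qquad D\in\mathcal D.
$$
The sets $U_D\subset R_D$ are open. They cover $Y$, since $y\in U_D$ for $D=\{a:y\in R_a\}$. For a word $s=D_1\cdots D_k$ set
$$
U(s)=\bigcap_{1\le i\le k}T^{-i}U_{D_i}.
$$
The words $s$ with $U(s)\ne\emptyset$ form the language of a subshift $\widehat Y\subset\mathcal D^{\Z}$.

\begin{lemma}\label{cover}
The subshift $\widehat Y$ is sofic and can be computed from $(P,K)$. It is transitive if and only if $Y$ is. There is a surjective homomorphism $\widehat\pi:\widehat Y\to Y$ such that every homomorphism $\varphi$ from a subshift $X$ to $Y$ has the form $\widehat\pi\theta$ with a homomorphism $\theta:X\to\widehat Y$. Given a non-periodic point $x^*\in\varphi^{-1}U(s)$, one can arrange that $\theta(x^*)_{[1,\ell(s)]}=s$.
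\end{lemma}

\begin{proof}
Let $s=D_1\cdots D_k$. By \eqref{fine}, $\pi z\in U(s)$ if and only if every $z'\in P$ with $z'_i\sim z_i$ for all $i$ satisfies $z_i'\in D_i$ for $1\le i\le k$. By compactness, $U(s)\ne\emptyset$ if and only if there is an admissible block $z$ of $P$ on some finite interval $I\supset[1,k]$, such that every admissible block $z'$ on $I$ with $z_i'\sim z_i$ for $i\in I$ satisfies $z_i'\in D_i$ for $1\le i\le k$. Pad $s$ with blanks to fill $I$. This description then obtains $\Lang(\widehat Y)$ from regular languages by intersections, complements, projections and the erasure of blanks. So $\Lang(\widehat Y)$ is regular, and an automaton for it can be computed \cite{HU}.

For $\widehat y\in\widehat Y$ the set $\bigcap_{i\in\Z}T^{-i}R_{\widehat y_i}$ is nonempty by compactness. If it contains $\pi z$ and $\pi z'$, then $z_i\approx z_i'$ for all $i$. By \eqref{fine} it is therefore a single point $\widehat\pi(\widehat y)$. The map $\widehat\pi$ is equivariant, has a closed graph, and is surjective because the $U_D$ cover $Y$. So $Y$ is transitive if $\widehat Y$ is. The converse holds because the sets $U(s)$ are open.

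Given $\varphi$, refine the open cover of $X$ by the sets $\varphi^{-1}U_D$ to a clopen partition. This gives a locally constant map $g:X\to\mathcal D$ with $\varphi(x)\in U_{g(x)}$, and we set $\theta(x)_i=g(S^ix)$. The points $S^ix^*$, $1\le i\le k$, are distinct, so we may prescribe $g=D_i$ near $S^ix^*$.
\end{proof}

\begin{theorem}\label{fp}
Let $X$ be a sofic system and $Y$ a finitely presented system.

\smallskip
\noindent
{\rm(1)} There is a homomorphism $X\to Y$ if and only if there is a homomorphism $X\to\widehat Y$. This is decidable.

\noindent
{\rm(2)} Let $X$ be transitive and $\ent(Y)<\ent(X)$. Then $Y$ is an image of $X$ if and only if $\widehat Y$ is transitive and there is a synchronizing homomorphism $X\to\widehat Y$. This is decidable.
\end{theorem}

\begin{proof}
(1) The equivalence is contained in Lemma \ref{cover}. For decidability apply Theorem \ref{split} to the projection $X\times\widehat Y\to X$.

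(2) The condition is sufficient by Theorem \ref{main}. Conversely, let $\varphi:X\to Y$ be surjective. Then $Y$ and $\widehat Y$ are transitive. Let $s$ be any synchronizing word of $\widehat Y$. The nonempty open set $\varphi^{-1}U(s)$ contains a non-periodic point, since $X$ is transitive and infinite. By Lemma \ref{cover} there is a homomorphism $\theta_0:X\to\widehat Y$ with $s\in\Lang(\theta_0(X))$.

We turn to decidability. Transitivity of a sofic system is decidable: one checks whether an irreducible component of a presentation presents the whole system. So let $\widehat Y$ be transitive. From the Fischer covers compute a synchronizing word $s$ of $\widehat Y$, and a nonempty synchronizing word $u$ of $X$ with $uu\in\Lang(X)$. Set $X_1=X\times\{0,1\}^{\Z}$. Let $x^*\in X_1$ have as first component the periodic concatenation of $u$, with a copy of $u$ starting at $0$, and as second component the sequence with a single $1$, at $0$. We claim that $Y$ is an image of $X$ if and only if
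\begin{equation}\label{pin}
\text{there is a homomorphism }\theta:X_1\to\widehat Y\text{ with }\theta(x^*)_{[1,\ell(s)]}=s .
\end{equation}
If \eqref{pin} holds, then $Y$ is an image of $X_1$ by condition (c) of Theorem \ref{main}, and hence of $X$ by condition (b).

Conversely, let $\theta_0$ be as above. Choose $uau\in\Lang(X)$ such that its occurrence in $x$ forces an occurrence of $s$ in $\theta_0(x)$. The word $w=(ua)^{\ell(u)}u$ is admissible, and its length is $n=m\ell(u)$ for some $m$. Define $\eta:X_1\to X$ by copying the first component, except that $u^m$ is replaced by $w$ on every interval on which the two components read $u^m$ and $10^{n-1}$. These intervals are disjoint. Both $u^m$ and $w$ begin and end with the synchronizing word $u$, so $\eta$ does map into $X$. The word $w$ occurs in $\eta(x^*)$, and hence $\theta=S^j\theta_0\eta$ satisfies \eqref{pin} for a suitable $j$. This proves the claim.

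Let $Q$ be the orbit closure of $x^*$. Let $R_Q$ be the set of $(x,\widehat y)\in Q\times\widehat Y$ such that $\widehat y_{[i+1,i+\ell(s)]}=s$ whenever the second component of $x$ has a $1$ at $i$. The subshifts
\begin{align*}
X_2&=(X_1\times\{0^\infty\})\cup(Q\times\{0,1\}^{\Z}),\\
R&=(X_1\times\{0^\infty\}\times\widehat Y)\cup\{(x,t,\widehat y):(x,\widehat y)\in R_Q,\ t\in\{0,1\}^{\Z}\}
\end{align*}
are sofic and computable. If $\theta$ satisfies \eqref{pin}, then $(x,t)\mapsto(x,t,\theta x)$ is a right inverse of the projection $R\to X_2$. Conversely, let $(x,t)\mapsto(x,t,g(x,t))$ be a right inverse. Then $g(x^*,t)_{[1,\ell(s)]}=s$ for all $t\ne0^\infty$, and by continuity also for $t=0^\infty$. So $\theta=g(\cdot,0^\infty)$ satisfies \eqref{pin}. By Theorem \ref{split}, \eqref{pin} is decidable.
\end{proof}

The equivalence in (2) also holds when $X$ is a subshift that is the closure of an increasing union of transitive sofic systems $X^{(n)}$ with $\ent(X^{(1)})>\ent(Y)$. Indeed, every nonempty open subset of $X$ meets some $X^{(n)}$. So it contains a non-periodic point, which gives necessity. For the same reason a synchronizing homomorphism on $X$ is synchronizing on some $X^{(n)}$, and Lemma \ref{sufficient} gives sufficiency.

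\section{Limits of the results}

We begin with the entropy hypothesis. The idea of attaching extra information to periodic points, at ever finer scales, is taken from \cite[Section 3]{BFF}.

\begin{proposition}
The full $4$-shift has an image $Y$ with $\ent(Y)<\log3$ and $\hsex(Y)=\log4$. Thus for the full $3$-shift $X$ conditions {\rm(b)} and {\rm(c)} of Theorem \ref{main} hold, $\ent(Y)<\ent(X)$, and {\rm(a)} fails.
\end{proposition}

\begin{proof}
The sequences over two symbols, one of them $*$, in which every run of $*$ has length at least $L$ form a subshift whose entropy $\delta(L)$ tends to zero as $L\to\infty$. Choose $L_n$ with $\sum_n\delta(L_n)<\log(3/2)$. For $x,b\in\{0,1\}^{\Z}$ and $n\ge1$ set
$$
y^{(n)}_i=\begin{cases}b_i,&\text{if $x_j=x_{j+n}$ for all $j\in[i,i+L_n)$,}\\ {*},&\text{otherwise.}\end{cases}
$$
Let $Y$ be the image of the map $(x,b)\mapsto(x,y^{(1)},y^{(2)},\dots)$. It is the inverse limit of the subshifts $Y_m$ formed by $(x,y^{(1)},\dots,y^{(m)})$.

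The runs of $*$ in $y^{(n)}$ have length at least $L_n$. Given the positions of the stars in a block of $Y_m$, and the $m$ symbols of $x$ that follow the block, one can reconstruct the block from right to left with one bit per coordinate. If $y_i^{(n)}\ne*$ for some $n\le m$, then $x_i=x_{i+n}$ is known and the bit is $b_i$. Otherwise the bit is $x_i$. Hence $\ent(Y)\le\log2+\sum_n\delta(L_n)<\log3$.

Let $Y$ be an image of a subshift $V$, and let $r$ be a radius for the block code on $V$ that yields $x$. For $u\in\{0,1\}^n$ let $V_u$ be the set of $v\in V$ for which $S^nx=x$ and $x_{[0,n)}=u$. This set is closed and $S^n$-invariant, and $y^{(n)}$ maps it onto $\{0,1\}^{\Z}$. So $S^n$ has entropy at least $n\log2$ on $V_u$, and there are at least $2^n$ blocks $v_{[0,n)}$ with $v\in V_u$. Since $v_{[-r,n+r)}$ determines $u$, the subshift $V$ has at least $4^n$ words of length $n+2r$. Thus $\ent(V)\ge\log4$.
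\end{proof}

Next we show that expansiveness is essential for a finite criterion. Spaces of nonempty compact sets carry the Hausdorff metric. We use Hurewicz's theorem that the compact sets $F\subset\{0,1\}^{\N}$ that contain a sequence with infinitely many ones do not form a Borel set \cite[Section 27.B]{Ke}.

\begin{theorem}
Let $X$ be the full $5$-shift. There is a mixing subshift of finite type $P$ with $\ent(P)<\ent(X)$, such that the closed invariant equivalence relations $K$ on $P$ for which $P/K$ is an image of $X$ do not form a Borel set.
\end{theorem}

\begin{proof}
The symbols of $P$ are $*$ and the four pairs that consist of a \emph{phase} in $\{0,1\}$ and a \emph{datum} in $\{0,1\}$. We forbid $**$, and we forbid adjacent symbols of equal phase. For $\alpha\in\{0,1\}^{\N}$ set
$$
t(\alpha)=10^{g_1}10^{g_2}1\cdots,\qquad g_j=1+\alpha_1+\dots+\alpha_j .
$$
Let $M\subset\{0,1\}^{\Z}$ be the subshift with forbidden words $11$ and $0^{g+1}10^g1$, $g\ge1$. None of these words occurs in a sequence $t(\alpha)$. Let $P_0$ be the set of star-free points of $P$ whose data contain at most one $1$. For a nonempty compact set $F\subset\{0,1\}^{\N}$ let $K_F$ consist of the diagonal and the following pairs:

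\smallskip
\noindent
(i) any two points of $P_0$;

\noindent
(ii) two star-free points that have the same data sequence, lying in $M$;

\noindent
(iii) two points that agree up to and including a common last star, after which both have the data $t(\alpha)$ for some $\alpha\in F$.

\smallskip
\noindent
This is an invariant equivalence relation. As the position of the last star tends to $\infty$ or to $-\infty$, the pairs (iii) approach the diagonal or the set of pairs (ii), uniformly in $F$. Since $t$ is continuous, $K_F$ is closed and depends continuously on $F$. Equivalent points have their stars at the same places, and $1^\infty\notin M$. So the class $p$ of $P_0$ is the only fixed point of $Y=P/K_F$. It suffices to show that $Y$ is an image of $X$ if and only if $F$ contains a sequence with infinitely many ones.

Let $\alpha\in F$ have infinitely many ones, so that $g_j\to\infty$. Enlarge $P$ to a transitive subshift of finite type $Z$ by a new symbol $\diamond$, which may be adjacent only to $\diamond$ and $*$. Define $f:Z\to P$ by filling each maximal run of $\diamond$ with symbols of alternating phase, as follows.
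\begin{itemize}
\item A run of finite length $n$ receives as data the first $\lfloor n/2\rfloor$ symbols of $t(\alpha)$, followed by zeros, and it ends in phase $0$.
\item A run that is infinite only to the left receives zeros, and it ends in phase $0$.
\item A run that is infinite only to the right receives $t(\alpha)$, and it begins in phase $0$.
\item The point $\diamond^\infty$ is sent to any point of $P_0$.
\end{itemize}
Let $z^{(k)}\to z$ and $f(z^{(k)})\to z'$. If $z\ne\diamond^\infty$, then $z'$ and $f(z)$ can differ only in the phase on a run that is infinite to the right, and then they form a pair (iii). If $z=\diamond^\infty$, then $z'\in P_0$ because $g_j\to\infty$. So $f$ induces a homomorphism of $Z$ onto $Y$. The constant map of $X$ to $\diamond^\infty$ is synchronizing, and $\hsex(Y)\le\ent(P)<\ent(X)$. By Theorem \ref{main}, $Y$ is an image of $X$.

Now let every $\alpha\in F$ have finitely many ones, and suppose that $\varphi:X\to Y$ is surjective. We have $\varphi(0^\infty)=p$. Choose $x\in X$ with finitely many nonzero coordinates and $\varphi(x)\ne p$, and let $z\in P$ represent $\varphi(x)$. All limit points of $S^iz$ as $i\to\pm\infty$ lie in $P_0$. In a pair (iii) the datum $1$ occurs with bounded gaps to the right. In a pair (ii) outside $P_0$ it occurs with bounded gaps to the left. Hence $z$ is the only representative of $\varphi(x)$.

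For large $n$ let $x^{(n)}$ be the point that carries the nonzero symbols of both $x$ and $S^{-n}x$, and zeros elsewhere. Let $z^{(n)}$ represent $\varphi(x^{(n)})$. Both $x^{(n)}$ and $S^nx^{(n)}$ converge to $x$, so both $z^{(n)}$ and $S^nz^{(n)}$ converge to $z$. By the continuity of $\varphi$ at $0^\infty$ there is an $L$, independent of $n$, such that $z^{(n)}$ has no star on $[L,n-L]$. For large $n$ we have $z^{(n)}_L=z_L$ and $z^{(n)}_{n-L}=z_{-L}$. So the phases of $z_L$ and $z_{-L}$ differ by $n$ modulo $2$ for all large $n$, which is impossible.
\end{proof}

Finally we show that in Theorem \ref{fp} the domain cannot be enlarged in the same way as the target. We use the theorem of Kari and Ollinger \cite{KO} that it is undecidable whether a complete reversible Turing machine is periodic. Here complete and reversible mean that the step map on configurations is everywhere defined and injective, and periodic means that some power of it is the identity. (They move the tape, and we move the head. The notions of periodicity agree, because over an alphabet with at least two symbols the tapes that are not eventually periodic are dense.)

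\begin{theorem}
Let $Y\subset\{0,1,2\}^{\Z}$ be the mixing subshift of finite type of the colorings in which adjacent symbols differ. For mixing finitely presented systems $X$ of dimension one with $\ent(X)>\ent(Y)$, it is undecidable whether there is a homomorphism $X\to Y$, and it is undecidable whether there is a surjective one.
\end{theorem}

\begin{proof}
Let a complete reversible Turing machine with tape alphabet $A$ and state set $Q$ be given. Set
$$
B=\big(A\times(Q\cup\{\rightarrow,\leftarrow\})\big)\cup\{\#\},\qquad V=Y\times B^{\Z}.
$$
Let $V_1\subset V$ consist of the points with an arbitrary tape, the same arrow at every coordinate, and colors that alternate between $0$ and $1$. Let $V_0$ consist of $V_1$ and of the following points, one for each configuration of the machine and each $\varepsilon\in\Z/2\Z$. If the head is at $m$, then coordinate $m$ carries the state and the color $2$. A coordinate $i<m$ carries $\rightarrow$ and the color $i+\varepsilon \bmod 2$, and a coordinate $i>m$ carries $\leftarrow$ and the color $i+\varepsilon+1\bmod 2$. The $A$-components form the tape.

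Both $V_0$ and $V_1$ are of finite type. Let $\beta:V_0\to V_0$ perform one step of the machine, keeping $\varepsilon$, and let it be the identity on $V_1$. Let $\alpha:V_1\to V_1$ reverse the arrows and shift the tape by one place, keeping the colors. These maps are injective block codes.

Let $J$ be the solenoid that is the natural extension of multiplication by $6$ on $\mathbb R/\Z$. It is connected, one-dimensional and expansive, and it is an image of the full $6$-shift through expansions in base $6$. For $1\le k\le4$ the fixed point $p_k$ over $k/5$ has the single preimage $k^\infty$. Let $X$ be obtained from $V\times J$ by identifying
$$
(v,p_1)\text{ with }(\beta v,p_2)\quad(v\in V_0),\qquad (v,p_3)\text{ with }(\alpha v,p_4)\quad(v\in V_1).
$$
Every class has at most two elements. The kernel of $V\times\{0,\dots,5\}^{\Z}\to X$ is the disjoint union of the kernel of the map onto $V\times J$ and of four subshifts, each conjugate to $V_0$ or $V_1$. So it is of finite type, and $X$ is a mixing finitely presented system whose presentation can be computed from the machine. It contains a copy of $J$, so $\ent(X)\ge\log6>\ent(Y)$. It is a countable union of compact sets that embed into $V\times J$, so its dimension is one.

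Since $J$ is connected, the homomorphisms $X\to Y$ correspond to the homomorphisms $f:V\to Y$ with
\begin{equation}\label{invariant}
f\beta=f\ \text{ on }V_0,\qquad f\alpha=f\ \text{ on }V_1 .
\end{equation}

Let the machine be periodic. On $V_1$ and on $Y\times\{\#^\infty\}$ let $f$ be the projection to $Y$. For $v\in V_0\setminus V_1$ let $f(v)$ be the coloring of a point in the $\beta$-orbit of $v$ in which the head is farthest to the left. Since $\beta$ has finite order, $f$ is a block code, and it satisfies \eqref{invariant}. The projection $V\to Y$ shows that the periodic point condition holds, so $f$ extends to $V$ by Lemma \ref{boyle}. This gives a homomorphism of $X$ onto $Y$.

Conversely, let $f$ satisfy \eqref{invariant} and have radius $r$. The map $\alpha^2$ shifts the tape by two places and changes nothing else, and some tape has a dense orbit under this shift. So on $V_1$ the value of $f$ does not depend on the tape, and then by \eqref{invariant} it does not depend on the arrows. Let $y^{(\varepsilon)}$ be its value for the coloring $i\mapsto i+\varepsilon\bmod2$. Since $y^{(1)}=Sy^{(0)}$, these two points of $Y$ differ at every coordinate.

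If $v\in V_0$ has its head at $m$ and parameter $\varepsilon$, then $f(v)$ agrees with $y^{(\varepsilon)}$ on $(-\infty,m-r)$ and with $y^{(\varepsilon+1)}$ on $(m+r,\infty)$. Both $f(v)$ and $\varepsilon$ are constant along the forward $\beta$-orbit of $v$. Hence the head positions on this orbit differ by at most $2r+1$, and the size of the orbit is bounded independently of $v$. As $\beta$ is injective, it has finite order, and the machine is periodic.
\end{proof}

\end{document}
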